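\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}
\title{Spanning subdivisions with short paths in Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every $n$-vertex graph $H$, every $N$-vertex graph with minimum degree $N/2+O(n)$ contains every $N$-vertex subdivision of $H$ whose paths have length at least $4$. If $n=o(N)$, then minimum degree $(1+o(1))N/2$ suffices for paths of length at least $3$, and also for a spanning $1$-subdivision. The term $O(n)$ has the right order, and neither $4$ nor $3$ can be lowered.
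\end{abstract}

\section{Introduction}
By Dirac's theorem~\cite{Dirac}, a graph on $N\ge3$ vertices with minimum degree at least $N/2$ is Hamiltonian. Much work has gone into finding out which other spanning graphs appear at about the same minimum degree. The bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST} gives a broad answer: minimum degree $(1+o(1))N/2$ forces every bipartite graph with bounded degree and sublinear bandwidth. Here we study subdivisions, which need not have any of these three properties.

\begin{definition}
An \emph{$H$-subdivision} is obtained from a graph $H$ by replacing its edges with internally disjoint paths, which we call \emph{threads}. The vertices of $H$ are its \emph{branch vertices}. The subdivision is \emph{balanced} if all threads have the same length (number of edges), and it is the \emph{$\ell$-subdivision} of $H$ if they all have length $\ell+1$.
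\end{definition}

Short threads are easy to find if one does not insist on covering the host graph. Alon, Krivelevich and Sudakov~\cite{AKS} showed that dense $N$-vertex graphs contain the $1$-subdivision of a clique of order $\Omega(\sqrt N)$; see~\cite{FS} for general $H$. For spanning subdivisions, Pavez-Sign\'e~\cite{PS} proved that if $C\ge C_0(\varepsilon)$ and $\log n\le d<n$, then every graph on $N=Cdn$ vertices with minimum degree at least $(1+\varepsilon)N/2$ contains a spanning subdivision of every $n$-vertex $d$-regular graph. His bound is $C_0=O(\varepsilon^{-4})$. He conjectured that $N\ge C_0(\varepsilon)m$ suffices for every $H$ with $m$ edges and no isolated vertices, and asked whether the threads can have similar lengths.

Lee~\cite{Lee} proved this conjecture, even for digraphs, and Wang, Cheng and Yan~\cite{WCY} reduced the degree bound to $(N+m)/2-1$ when $N/m$ is large. The following results control the lengths.
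\begin{itemize}
\item Wang and Wei~\cite{WW1} answered the question: in the setting of the conjecture, the lengths can be made to differ by at most one.
\item For fixed $H$ with $m\ge3$ edges and large $N$, they showed in~\cite{WW2} that minimum degree $N/2+\lfloor m/3\rfloor$ allows any prescribed lengths of at least $4$, provided that threads of linear length cover almost all vertices.
\item Wang, Wei and Yan~\cite{WWY} prescribed both the lengths and the branch vertices in robust outexpanders, when all lengths exceed a large constant and threads of length $\Omega(\log N)$ cover almost all vertices.
\end{itemize}

In all these results the average thread is long, and the minimum degree exceeds $N/2$ by an amount that grows with the number of edges of $H$. We show that the threads may be very short, and that only the number of \emph{vertices} of $H$ matters.

\begin{theorem}\label{thm:main}
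There is a constant $K$ such that the following holds. Let $H$ be a graph on $n$ vertices, and let $F$ be an $N$-vertex $H$-subdivision whose threads have length at least $4$. Then every $N$-vertex graph $G$ with $\delta(G)\ge N/2+Kn$ contains $F$.
\end{theorem}

Under the degree condition of~\cite{PS}, we can go down to the shortest threads.

\begin{theorem}\label{thm:short}
For every $\varepsilon>0$ there is $c>0$ such that the following holds. Let $H$ be a graph on $n\le cN$ vertices, and let $F$ be an $N$-vertex $H$-subdivision in which either
\begin{enumerate}[label={\upshape(\alph*)}]
\item all threads have length at least $3$, or
\item all threads have length at least $2$, and at most $cN$ of them have odd length.
\end{enumerate}
Then every $N$-vertex graph $G$ with $\delta(G)\ge(1+\varepsilon)N/2$ contains $F$.
\end{theorem}

Theorem~\ref{thm:short} covers every balanced subdivision other than $H$ itself. Applying it to such a subdivision, or to one in which all threads but one have length $2$, gives the following.

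\begin{corollary}\label{cor}
For every $\varepsilon>0$ there is $d_0$ such that the following holds. Let $H$ be an $n$-vertex graph with average degree $d\ge d_0$, and let $G$ have $N\ge n+dn/2$ vertices and minimum degree at least $(1+\varepsilon)N/2$. Then $G$ contains a spanning $H$-subdivision, which can be taken balanced whenever $dn/2$ divides $N-n$.
\end{corollary}

Thus, for large $d$, the constant $C_0(\varepsilon)$ in Pavez-Sign\'e's theorem can be replaced with $\frac12+\frac1d$. This is exactly the number of vertices needed to subdivide every edge. For arbitrary $d\ge1$, Theorem~\ref{thm:main} gives $C_0=\max\{\frac32+\frac1d,\frac{2K}{\varepsilon d}\}$. It also gives $C_0=O(1/\varepsilon)$ in his conjecture, with any prescribed lengths of at least $4$.

One might hope that minimum degree $N/2+O(n)$ forces every subdivision in which all edges are subdivided. This is false, and the lower bounds $4$ and $3$ in our theorems are both best possible.

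\begin{proposition}\label{prop}
The following hold for all large $n$, where $N=|F|=|G|$.
\begin{enumerate}
\item If $F$ is a $K_n$-subdivision whose threads have odd length, then some graph $G$ with $\delta(G)=\lfloor(N+n-3)/2\rfloor$ does not contain $F$.
\item If $F$ is the $2$-subdivision of $K_n$, then some graph $G$ with $\delta(G)\ge N/2+(n\log n)/100$ does not contain $F$.
\item There are a $K_n$-subdivision $F$ whose threads have length $2$ or $3$, and a graph $G$ with $\delta(G)\ge(1/2+10^{-8})N$, such that $G$ does not contain $F$.
\end{enumerate}
\end{proposition}

When threads are short, the branch vertices cannot be placed arbitrarily or uniformly at random, as one sees by taking two large cliques with a small intersection. Our main idea is to choose them by a fixed-point argument. For any probability distribution on $V(G)$, many vertices see more than half of its mass, and any two of them can be joined through its support. We put prices on overused vertices, take a distribution on cheap vertices, and choose the branch vertices among those that see more than half of it. At a fixed point, almost no vertex is overused. The remaining ingredients are adaptations of known methods: the nibble in the form due to Kahn~\cite{Kahn}, absorption~\cite{RRS}, a separate treatment of extremal graphs as in~\cite{KSS}, and the switching argument of Sauer and Spencer~\cite{SS}.

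\section{Proofs}
\subsection{Notation}
Throughout, $H$ has $n$ vertices, $F$ is an $N$-vertex $H$-subdivision with set of branch vertices $B$, and $G$ is a graph with vertex set $V$ of size $N$. We write $N(x)$ for the neighbourhood of $x$ in $G$ and put $d(x,X)=|N(x)\cap X|$. For sets $X,Y\subseteq V$, not necessarily disjoint, let $e(X,Y)=\sum_{x\in X}d(x,Y)$. We call $G$ \emph{$\eta$-extremal} if $e(X,Y)<\eta N^2$ for some sets $X,Y$ of size at least $(1/2-\eta)N$. An \emph{embedding} is an injective map that sends edges to edges. We write $t_+=\max\{t,0\}$.

The notation $a\ll b$ means that $a$ is positive and small enough in terms of $b$, and $O(\cdot)$ hides absolute constants. If $\delta(G)\ge N/2+Kn$, then $N\ge2Kn$, so $N$ is large whenever $K$ is. We may assume that $n\ge2$.

\subsection{Probabilistic tools}
We use three known results. The first is a standard form of Chernoff's bound (see~\cite{Hoeffding}).

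\begin{lemma}\label{lem:chernoff}
If $X$ is a sum of independent random variables with values in $[0,b]$, then $\Prob(|X-\E X|\ge\E X/2)\le2e^{-\E X/(12b)}$.
\end{lemma}

A \emph{fractional matching} in a hypergraph gives non-negative weights to the edges so that the edges through any vertex have total weight at most $1$.

\begin{lemma}[Kahn~\cite{Kahn}]\label{lem:kahn}
Let $\xi\ll\zeta,1/r$. Suppose that a hypergraph with edges of size at most $r$ has a fractional matching of total weight $t$, in which the edges through any two distinct vertices have total weight at most $\xi$. Then it has a matching with at least $(1-\zeta)t$ edges.
\end{lemma}

The third is the existence of Nash equilibria, which follows from Kakutani's fixed-point theorem.

\begin{lemma}[See~\cite{Debreu}]\label{lem:nash}
Let $S_1,\dots,S_r$ be non-empty compact convex subsets of Euclidean spaces. For each $i$, let $f_i\colon S_1\times\dots\times S_r\to\mathbb R$ be continuous, and affine in the $i$th argument. Then there is a point $(s_1,\dots,s_r)$ such that each $s_i$ maximises $f_i$ when the other arguments are fixed.
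\end{lemma}

The next lemma will let us apply Chernoff's bound even when $H$ has vertices of very large degree.

\begin{lemma}\label{lem:spot}
Let $0<\gamma<1$, let $J$ be a graph with at most $N$ edges and maximum degree at most $\gamma N/2$, and let $E_0$ be a set of at least $N/600$ of its edges. Then there are disjoint sets $T_1,T_2\subseteq V(J)$, each with degree sum at most $\gamma N$, and a set $\mathcal A\subseteq E_0$ of at least $\gamma^2N/10^5$ edges between $T_1$ and $T_2$, such that $\mathcal A$ covers $T_1\cup T_2$ and each vertex of $T_1$ lies in at most $\sqrt{2N}$ edges of $\mathcal A$.
\end{lemma}
\begin{proof}
Direct each edge towards an end of larger degree, breaking ties arbitrarily. A vertex of out-degree $t$ has $t$ neighbours of degree at least $t$, so $t\le\sqrt{2N}$. By considering a random partition, we find $V(J)=U_1\cup U_2$ such that at least a quarter of $E_0$ goes from $U_1$ to $U_2$. Split each $U_i$ greedily into at most $5/\gamma$ sets of degree sum at most $\gamma N$. Take the pair of sets that carries the most of these edges, and delete the vertices that meet none of its edges.
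\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:short}}
Both theorems follow from the next two lemmas.

\begin{lemma}\label{lem:nonext}
Let $1/K\ll\eta\ll1$. Suppose that $\delta(G)\ge N/2+Kn$, that $G$ is not $\eta$-extremal, and that either
\begin{enumerate}[label={\upshape(\alph*)}]
\item all threads of $F$ have length at least $3$, or
\item all threads have length at least $2$, at most $N/K$ have odd length, and any two vertices of $G$ have at least $\eta N$ common neighbours.
\end{enumerate}
Then $G$ contains $F$.
\end{lemma}

\begin{lemma}\label{lem:ext}
Let $1/K\ll\eta\ll1$. If $\delta(G)\ge N/2+Kn$, $G$ is $\eta$-extremal, and all threads of $F$ have length at least $4$, then $G$ contains $F$.
\end{lemma}

Theorem~\ref{thm:main} is immediate. For Theorem~\ref{thm:short}, assume $\varepsilon<1$, take $1/K\ll\eta\ll\varepsilon$, and put $c=\varepsilon/(2K)$. Then $\delta(G)\ge N/2+Kn$, and any two vertices have at least $\varepsilon N$ common neighbours. If $|X|,|Y|\ge(1/2-\eta)N$, then $e(X,Y)\ge|X|(\varepsilon/2-\eta)N\ge\eta N^2$. Hence Lemma~\ref{lem:nonext} applies.\qed

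\medskip
In the next three subsections we assume the hypotheses of Lemma~\ref{lem:nonext}, and fix constants
\[1/K\ll\sigma\ll\zeta\ll\alpha\ll\gamma\ll\eta\qquad\text{and}\qquad L=6/\gamma.\]

\subsection{The absorbing structure}
\begin{lemma}\label{lem:absorb}
There are a set $D\subseteq V(F)$ and an embedding $\psi$ of $F[D]$ in $G$ with the following properties.
\begin{enumerate}[label={\upshape\textbf{A\arabic*}}]
\item\label{A1} $|D|\le8\gamma N$, and no edge of $F$ joins $D$ to $B\setminus D$.
\item\label{A2} The components of $F-(B\cup D)$ are paths with at most $L$ vertices, and with at least two vertices in case (a). At most $6\gamma N$ of them have a neighbour in $D$.
\item\label{A3} Suppose that $\phi$ embeds an induced subgraph of $F$ that contains $B$ and omits at most $\alpha N$ vertices, and that $\phi=\psi$ wherever both are defined. Then $G$ contains $F$.
\end{enumerate}
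\end{lemma}
\begin{proof}
For $z\in V$, let $\Gamma(z)$ be the set of vertices $r$ with $|N(z)\cap N(r)|\ge\eta N$. As $e(N(z),V\setminus\Gamma(z))<\eta N^2$, we have $|\Gamma(z)|>(1/2+\eta)N$. For $x,y\in V$, put
\[X_1(x,y)=N(x)\cap N(y),\quad X_2(x,y)=\{a\in N(x):|X_1(a,y)|\ge\eta N/2\},\quad X_t(x,y)=N(x)\ \ (t\ge3).\]
Since $e(N(x),N(y))\ge\eta N^2$, we have $|X_t(x,y)|\ge\eta N/2$ for $t\ge2$.

For a set $X$ of size at least $\eta N/2$, let $X^*=\{r:|X\cap\Gamma(r)|\ge\eta^2N/2\}$. For every $z$,
\[\sum_{r\in\Gamma(z)}|X\cap\Gamma(r)|=\sum_{r'\in X}|\Gamma(r')\cap\Gamma(z)|\ge2\eta N|X|,\]
and so $|X^*\cap\Gamma(z)|\ge\eta N$. Let $\mathcal X$ consist of the sets $X=X_t(x,y)$ of size at least $\eta N/2$ and their sets $X^*$. Then $|\mathcal X|\le6N^2$.

\medskip\noindent\emph{Construction.}
Choose $B^+\supseteq B$ so as to cut each thread of length at least $3$ into paths of length $3$, $4$ or $5$. Call these paths, and any threads of length $2$, \emph{links}. They are the edges of a graph $J$ on $B^+$ with maximum degree at most $n$ and with between $(N-n)/5$ and $N$ edges. Let $B_0$ consist of the $\lfloor\gamma n\rfloor$ branch vertices of smallest degree, so that its degree sum is at most $2\gamma N$. Apply Lemma~\ref{lem:spot} to $J$ and the links avoiding $B_0$, obtaining $T_1,T_2,\mathcal A$. Put $M=|\mathcal A|\le\gamma N$. In each link of $\mathcal A$, \emph{mark} the neighbour of the end in $T_1$.

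Let $\psi$ map the at most $6M$ vertices of these links to $V$ independently and uniformly at random. A link \emph{serves} $(z,r)$ if it is mapped to a walk, its marked vertex is mapped to $r$, and both neighbours of its marked vertex are mapped into $N(z)$. If $r\in\Gamma(z)$, this has probability at least $\eta^2/(8N)$.

First expose $\psi$ on $T_2$. Let $q(z,r)$ be $N$ times the conditional expectation of the number of links serving $(z,r)$. This is a sum of independent variables in $[0,n]$, indexed by $T_2$. So for $r\in\Gamma(z)$, the event $q(z,r)<\eta^2M/16$ has probability at most $2e^{-\eta^2M/(96n)}$. Let $Z$ be the set of those $z$ for which this event occurs for more than $\eta^2N/4$ vertices $r\in\Gamma(z)$. As $M\ge\gamma^2N/10^5$ and $N/n\ge K$,
\[\E|Z|\le8\eta^{-2}Ne^{-\eta^2M/(96n)}\le\gamma n/10.\]

Now let $z\notin Z$, and let $X\in\mathcal X$ satisfy $|X\cap\Gamma(z)|\ge\eta^2N/2$. Given $\psi|_{T_2}$, the number of links serving $(z,r)$ for some $r\in X$ has mean at least $\eta^4M/64$. It is a sum of independent variables in $[0,\sqrt{2N}]$, indexed by $T_1$. By Lemma~\ref{lem:chernoff}, with probability at least $0.9$ all these numbers are at least $\eta^4M/128$. Also, the expected number of links with a vertex that shares its image with another vertex is at most $36\gamma M$. By Markov's inequality, we can fix $\psi$ so that all the above lower bounds hold, $|Z|\le\gamma n$, and there are at most $360\gamma M$ such links.

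Discard those links, and the links that are not mapped to walks. Then discard the at most $2|Z|\le\gamma M$ links with a vertex outside $B$ that is mapped into $Z$. Among the links that are left,
\begin{equation}\label{eq:serve}
\text{at least $10\alpha N$ serve $(z,r)$ for some $r\in X$,}
\end{equation}
for all $z$ and $X$ as above. Let $D$ be the union of these links. Add to $D$ enough vertices of $B_0$ to cover the unused vertices of $Z$, so that $Z\subseteq\psi(B\cap D)$. Finally, add every $\lceil1/\gamma\rceil$th vertex of $B^+\setminus B$ along each thread, mapping the new ones to arbitrary unused vertices.

The set $B^+$ is independent in $F$, and each vertex of $D\setminus B^+$ is interior to a link contained in $D$. Hence $\psi$ is an embedding and \ref{A1} holds. The vertices of $D\cap B^+$ have degree sum at most $6\gamma N$, and \ref{A2} follows.

\medskip\noindent\emph{Absorption.}
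Let $\phi$ be as in \ref{A3}. In case (a), also remove from its domain one neighbour outside $B$ of each omitted vertex. At most $2\alpha N$ vertices are now omitted, and they form paths, which we call \emph{gaps}. If a gap has $t$ vertices and its two outside neighbours are mapped to $x$ and $y$, then $|X_t(x,y)|\ge\eta N/2$. Indeed, $t=1$ occurs only in case (b). We fill the gaps one vertex at a time, maintaining this inequality. Call a link \emph{intact} if $\phi$ is defined and equal to $\psi$ on all of it. Initially all but $4\alpha N$ of our links are intact, and each step will destroy two more.

Take a gap as above, let $f$ be its vertex on the side of $x$, and put $X=X_t(x,y)$. Let $z$ be an unused vertex of $G$; note that $z\notin Z$. By \eqref{eq:serve}, some intact link serves $(z,r)$ with $r\in X^*$. As $r\notin Z$, another intact link serves $(r,r')$ with $r'\in X$. Move the marked vertices of these two links to $z$ and $r$ respectively, and map $f$ to $r'$. The result is again an embedding. Neither moved vertex is adjacent to a gap, so the inequality is maintained, by the definition of $X_2$. After at most $2\alpha N$ steps, all of $F$ is embedded.
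\end{proof}

\subsection{Choosing the branch vertices}
Fix $D$ and $\psi$, and put $V'=V\setminus\psi(D)$. Every vertex of $G$ has at least $(1/2-8\gamma)N$ neighbours in $V'$. Call the components of $F-(B\cup D)$ \emph{pieces}. A piece $P$ has two \emph{attachments} $u_P,v_P\in B\cup D$, namely the outside neighbours of its first and last vertices. It is \emph{free} if neither attachment lies in $D$ and, in case (b), $|P|$ is odd. Otherwise it is \emph{tied}. A piece with no attachment in $D$ is the interior of a whole thread. So there are at most $n^2$ free pieces and at most $7\gamma N$ tied pieces.

\begin{definition}
For $x,y\in V$, an \emph{$x,y$-route of order $\ell$} is a random sequence $(z_1,\dots,z_\ell)$ in $V'$ such that $xz_1\dots z_\ell y$ is always a walk. A random sequence is \emph{$s$-spread} if $\Prob(z_i=z)\le1/s$ and $\Prob(z_i=z,\,z_j=z')\le1/s^2$ for all $i\ne j$ and all $z,z'$, equal or not.
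\end{definition}

For all $x,y$ and $\ell\ge2$ there is an $(\eta N/2)$-spread route, which we call \emph{generic}. Starting at $z_0=x$, take $\ell-2$ uniformly random steps in $V'$. Then take a uniformly random one of the at least $\eta N^2$ edges from $N(z_{\ell-2})\cap V'$ to $N(y)\cap V'$. In case (b), a random common neighbour in $V'$ gives a generic route of order $1$ as well.

Put $s_P=\sigma Kn$ if $P$ is free, and $s_P=\sigma N$ if $P$ is tied. Suppose that we are given a distribution $\mu$ on $V$ and, for all $P,x,y$, an $s_P$-spread $x,y$-route $R_P(x,y)$ of order $|P|$. Extend $\psi$ to a random map $\phi$ on $B\cup D$ by mapping the vertices of $B\setminus D$ independently according to $\mu$. The \emph{load} $\lambda(z)$ of $z\in V'$ is the expected total number of visits to $z$ by the routes $R_P(\phi(u_P),\phi(v_P))$. The following lemma is the heart of the paper.

\begin{lemma}\label{lem:frac}
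We can choose the routes, and a distribution $\mu$ on $V\setminus\psi(B\cap D)$ with $\max\mu\le2/(Kn)$, so that $\sum_{z\in V'}(\lambda(z)-1)_+\le\zeta N$.
\end{lemma}

We first show how to build spread walks. Let $k=\lceil\zeta N\rceil$. For a weighting $\rho$ of the ordered pairs of adjacent vertices of $V'$, write $\|\rho\|$ for its total mass and $\rho_1,\rho_2$ for its marginals.

\begin{lemma}\label{lem:walk}
Suppose that $0\le\rho\le1/k^2$ and $\rho_1,\rho_2\le1/k$. Let $\ell\le L$, let $i_1,\dots,i_\ell\in\{1,2\}$ alternate, and suppose that
\[\rho_{i_1}(X)+\rho_{i_\ell}(Y)\ge\|\rho\|+\kappa\]
for some $X,Y\subseteq V'$ and $\kappa>0$. Then there is a $(\kappa\zeta^2N/2L)$-spread random walk $z_1\dots z_\ell$ with $z_1\in X$, $z_\ell\in Y$ and $\rho_{i_t}(z_t)>0$ for all $t$, such that $\rho(z_t,z_{t'})>0$ whenever $|t-t'|=1$ and $i_t=1$.
\end{lemma}
\begin{proof}
Give $z_1$ the weight $\rho_{i_1}(z_1)$. Step from $z_t$ to $z$ with probability $\rho(z_t,z)/\rho_1(z_t)$ if $i_t=1$, and with probability $\rho(z,z_t)/\rho_2(z_t)$ if $i_t=2$. This defines a measure of mass $\|\rho\|$ on walks, under which $z_t$ has marginal $\rho_{i_t}$. The walks from $X$ to $Y$ have mass at least $\kappa$. Discard those with $\rho_{i_t}(z_t)<\kappa/(2LN)$ for some $t$, losing mass at most $\kappa/2$, and normalise. Every step of a remaining walk had probability at most $2LN/(\kappa k^2)$. So the one-point probabilities are at most $2/(\kappa k)$, and the two-point probabilities are at most $4LN/(\kappa^2k^3)$.
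\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
For a vector $w\in[0,1]^{V'}$ of \emph{prices} and $a\in V'$, let $\theta_a$ be the $k$th smallest price in $N(a)\cap V'$. This depends continuously on $w$. The price of a route is $\E\sum_iw_{z_i}$. Given a distribution $\rho_1$ on $V'$ and distributions $q_a$ on $N(a)\cap V'$, put $\rho(a,b)=\rho_1(a)q_a(b)$. Let $\pi=(\rho_1+\rho_2)/2$ in case (a), and $\pi=\rho_1$ in case (b).

The $s_P$-spread $x,y$-routes of order $|P|$ form a compact convex set, which contains the generic route. By Lemma~\ref{lem:nash}, we can therefore satisfy the following conditions simultaneously. In each of them, all the other objects are held fixed.
\begin{enumerate}[label={\upshape\textbf{B\arabic*}}]
\item\label{B1} $w\in[0,1]^{V'}$ maximises $\sum_zw_z(\lambda(z)-1)$.
\item\label{B2} Each $q_a$ minimises $\sum_bq_a(b)w_b$, subject to $q_a\le1/k$.
\item\label{B3} $\rho_1$ minimises $\sum_a\rho_1(a)(200w_a+\theta_a)$, subject to $\rho_1\le1/k$.
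\item\label{B4} $\mu$ maximises $\sum_x\mu(x)\pi(N(x))$ among distributions on $V\setminus\psi(B\cap D)$ with $\mu\le1/\lceil Kn/2\rceil$.
\item\label{B5} Each $R_P(x,y)$ has the smallest possible price.
\end{enumerate}
Put $\bar w=\frac1N\sum_zw_z$ and $\eta'=\eta/400$.

\begin{claim}\label{cl:price}
Suppose that at least $k$ vertices have price $0$. Then the expected price of $R_P(\phi(u_P),\phi(v_P))$ is at most $(1-\eta')|P|\bar w$ if $P$ is free, and at most $(1-\eta')|P|\bar w+10\bar w/\eta$ if $P$ is tied.
\end{claim}

We first deduce the lemma. We have $\sum_z\lambda(z)=\sum_P|P|\le|V'|$, and by \ref{B1} every vertex with $\lambda(z)<1$ has price $0$. So if fewer than $k$ vertices have price $0$, then
\[\sum_z(\lambda(z)-1)_+\le\sum_z(1-\lambda(z))_+\le\zeta N.\]
Otherwise, the claim gives
\[\sum_zw_z\lambda(z)\le(1-\eta')N\bar w+70\gamma N\bar w/\eta\le N\bar w.\]
By \ref{B1}, it follows that $\sum_z(\lambda(z)-1)_+=\sum_zw_z(\lambda(z)-1)\le0$.

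\begin{proof}[Proof of Claim~\ref{cl:price}]
By \ref{B5}, it is enough to exhibit cheap routes that are $s_P$-spread. Let $\theta$ be the $k$th smallest value of $200w_a+\theta_a$ over $a\in V'$. By \ref{B2} and \ref{B3}, whenever $\rho(a,b)>0$ we have
\begin{equation}\label{eq:support}
w_b\le\theta_a,\qquad w_a\le\theta/200,\qquad w_a+w_b\le\theta.
\end{equation}

Fewer than $k$ vertices satisfy $200w_a+\theta_a<\theta$, so some vertex $a$ of price $0$ has $\theta_a\ge\theta$. Looking at its neighbours, we see that
\begin{equation}\label{eq:half}
\text{at least $(1/2-9\gamma)N$ vertices have price at least $\theta$.}
\end{equation}
Let $W=\{z:w_z<\theta/201\}$. A vertex $a\in W$ with $k$ neighbours in $W$ has $200w_a+\theta_a<\theta$. Hence $e(W,W)\le2kN$, and so $|W|<(1/2-\eta)N$. Together with \eqref{eq:half}, this gives $\bar w\ge(1/2-9\gamma+\eta/201)\theta$. Therefore
\begin{equation}\label{eq:theta}
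\theta/2\le(1-\eta')\bar w.
\end{equation}

Put $\tau=Kn/N$. As $\sum_{x\in V}\pi(N(x))\ge N/2+Kn$, at least $Kn$ vertices $x$ satisfy
\begin{equation}\label{eq:majority}
\pi(N(x))\ge(1+\tau)/2.
\end{equation}
At most $n$ of them lie in $\psi(B\cap D)$. So, by \ref{B4}, every $x$ in the support of $\mu$ satisfies \eqref{eq:majority}. Write $\ell=|P|$.

\medskip\noindent\emph{Tied pieces.} Each vertex of a generic route has expected price at most $2\bar w/\eta$. If $\ell\le5$, use a generic route. Otherwise, take the walk from Lemma~\ref{lem:walk}, with $X=Y=V'$ and $\kappa=1$, whose number of vertices is the even one of $\ell-4$ and $\ell-5$. Given this walk, join it to $x$ and $y$ by independent generic routes of order $2$ or $3$. The result is $\sigma N$-spread, and its price is at most $\ell\theta/2+10\bar w/\eta$ by \eqref{eq:support}. Now apply \eqref{eq:theta}.

\medskip\noindent\emph{Free pieces.} Let $x,y$ lie in the support of $\mu$. We apply Lemma~\ref{lem:walk} with $X=N(x)\cap V'$, $Y=N(y)\cap V'$ and $\kappa=\tau$. Note that any $\kappa\ge\tau/2$ gives a $\sigma Kn$-spread walk. In case (b), $\ell$ is odd, and \eqref{eq:majority} lets us take $i_1=i_\ell=1$. The price is then at most $(\ell-1)\theta/2+\theta/200\le\ell\theta/2$, as required.

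In case (a), \eqref{eq:majority} gives $\rho_1(X)+\rho_2(X)+\rho_1(Y)+\rho_2(Y)\ge2+2\tau$. So the lemma applies for one of the two choices of $i_1$. For even $\ell$, the price is at most $\ell\theta/2$, and we are done. For odd $\ell\ge3$, it is at most
\begin{equation}\label{eq:odd}
(\ell-3)\theta/2+2\theta.
\end{equation}
By \eqref{eq:theta}, it remains to replace the term $2\theta$ here with $2.98\bar w$, on average over independent $x,y\sim\mu$. There is nothing to do if $\bar w\ge0.68\theta$, so assume that $\bar w<0.68\theta$.

Let $S=\{z:w_z<0.4\theta\}$, $p=|S|/N$ and $\xi=\frac1N\sum_z(w_z-\theta)_+$. By \eqref{eq:half}, we have $p\le1/2+9\gamma$ and
\begin{equation}\label{eq:layers}
\bar w\ge0.4(1-8\gamma-p)\theta+0.6(1/2-9\gamma)\theta+\xi\ge(0.7-0.4p-9\gamma)\theta+\xi.
\end{equation}
In particular, $p':=p-17\gamma\ge0.04$. Call $a\in V'$ \emph{dear} if $\theta_a\ge0.4\theta$. A dear vertex has fewer than $k$ neighbours in $S$, so any two dear vertices have at least $p'N$ common neighbours in $V'$. A uniformly random one of these has expected price at most $\theta+\xi/p'$.

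Write $\rho=\rho'+\rho''$, where $\rho'$ is the restriction of $\rho$ to the pairs whose first vertex is dear. Colour $x$ red if $\rho'_1(N(x))\ge\tau/2$, and blue otherwise.

Suppose that $x$ and $y$ are red. Apply Lemma~\ref{lem:walk} to $\rho'$, with $i_1=1$ and $Y=V'$, to get a walk $z_1\dots z_{\ell-2}$ that starts in $N(x)$ and ends at a dear vertex. In the same way, independently choose a dear vertex $z_\ell\in N(y)$. Let $z_{\ell-1}$ be a uniformly random common neighbour of $z_{\ell-2}$ and $z_\ell$ in $V'$. This route is $\sigma Kn$-spread, and its price is at most $(\ell-3)\theta/2+1.01\theta+\xi/p'$. Taking the cheaper of our two routes, we improve on \eqref{eq:odd} by at least
\[h_1=(0.99\theta-\xi/p')_+.\]

Suppose that $x$ and $y$ are blue. By \eqref{eq:majority}, we have $\rho''_1(N(x))+\rho''_2(N(x))\ge\|\rho''\|+\tau/2$, and likewise for $y$. So Lemma~\ref{lem:walk} applies to $\rho''$. By \eqref{eq:support}, the vertices of this walk alternately have price at most $0.005\theta$ and at most $0.4\theta$. This improves on \eqref{eq:odd} by at least $h_2=1.195\theta$.

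If the red vertices have $\mu$-measure $r$, then the average improvement is at least
\[r^2h_1+(1-r)^2h_2\ge\frac{h_1h_2}{h_1+h_2}\ge0.54h_1.\]
As a function of $\xi\ge0$, the quantity $0.54h_1+3\xi$ is smallest at $\xi=0$ or at $\xi=0.99p'\theta$. Hence it is at least $\min\{0.53,\,2.9p'\}\theta$. By \eqref{eq:layers} and $p\le1/2+9\gamma$,
\[3\bar w+0.54h_1\ge\big(2.1-1.2p-27\gamma+\min\{0.53,\,2.9p'\}\big)\theta\ge2.02\theta.\]
Thus $2\theta-0.54h_1\le3\bar w-0.02\theta\le2.98\bar w$, as required.
\end{proof}
This completes the proof of Lemma~\ref{lem:frac}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:nonext}}
Take $\mu$ and the routes from Lemma~\ref{lem:frac}, and sample $\phi$. Let $Y_z$ be the expected number of visits to $z$ given $\phi$, so that $\E Y_z=\lambda(z)$. Each piece contributes at most $L/(\sigma Kn)$ to $Y_z$, and shares an attachment in $B\setminus D$ with at most $2n$ pieces. Hence $\operatorname{Var}Y_z\le2L\lambda(z)/(\sigma K)$. By the Cauchy--Schwarz inequality,
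\[\E\sum_z(Y_z-1)_+\le\zeta N+N\sqrt{2L/(\sigma K)}\le2\zeta N.\]
A vertex of $B\setminus D$ \emph{clashes} if it has the same image as another one, which has probability at most $2/K$. So we can fix $\phi$ such that $\sum_z(Y_z-1)_+$ and the number of pieces with a clashing attachment add up to at most $3\zeta N$. Discard those pieces, and move the clashing vertices to distinct unused vertices of $V'$.

For each remaining piece $P$, weight each outcome of its route by its probability, divided by the largest value of $\max\{1,Y_z\}$ over its vertices $z$. The division loses total weight at most $\sum_z(Y_z-1)_+$, and afterwards each $z$ carries weight at most $1$. Next delete the outcomes that meet $\phi(B)$, losing weight at most $n$. Since
\[\sum_Ps_P^{-2}\le\frac{n^2}{(\sigma Kn)^2}+\frac N{(\sigma N)^2}\le\frac2{\sigma^2K},\]
deleting the outcomes that repeat a vertex loses at most a further $2L^2N/(\sigma^2K)$.

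Regard each remaining outcome $(z_1,\dots,z_\ell)$ for $P$ as an edge $\{P,z_1,\dots,z_\ell\}$ of a hypergraph. We have a fractional matching whose weight is at least the number of pieces minus $4\zeta N$. By spreadness, the edges through any two vertices have weight at most $2L^2/(\sigma^2K)$. Lemma~\ref{lem:kahn} therefore embeds all but $5\zeta N$ pieces disjointly in $V'\setminus\phi(B)$, each correctly joined to its attachments.

Finally, omit the at most $n$ vertices of $D\setminus B$ whose images have been taken by branch vertices. By \ref{A1}, we have embedded an induced subgraph of $F$. It omits at most $5L\zeta N+n\le\alpha N$ vertices, so \ref{A3} finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:ext}}
Choose new constants with $1/K\ll\eta\ll\beta\ll\gamma\ll\omega\ll1$. The \emph{size} $\ell\ge3$ of a thread is its number of interior vertices. We number these vertices $1,\dots,\ell$ and call the first and last its \emph{tips}. By declaring at most $2000$ further vertices to be branch vertices, and adjusting $K$, we may assume that all sizes are at most $N/1000$.

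\medskip\noindent\textbf{Step 1: the structure of $G$.}
We will find a partition $V=V_0\cup V_1$ of one of two kinds. The \emph{partner class} of a vertex of $V_i$ is $V_i$ in the \emph{split} case, and $V_{1-i}$ in the \emph{bipartite} case. A pair of vertices is \emph{straight} if each lies in the partner class of the other, and \emph{skew} otherwise.

\begin{claim}\label{cl:structure}
There are such a partition, a set $Q$ of at most $N/100$ vertices, and a set of at most $\beta N$ \emph{atypical} vertices such that the following hold, where $g=|V_0|-|V_1|$.
\begin{enumerate}[label={\upshape\textbf{C\arabic*}}]
\item\label{C1} $0\le g\le\beta N$, and each typical vertex is adjacent to all but at most $\beta N$ vertices of its partner class.
\item\label{C2} Each vertex has at least $\omega N$ straight neighbours in $Q$, and at least $\omega N$ outside $Q$.
\item\label{C3} All but $\beta N^2$ ordered pairs of vertices are \emph{good}, meaning that they have at least $Kn/200$ common neighbours in $Q$.
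\item\label{C4} In the bipartite case, each typical vertex of $V_0$ has at least $(g+Kn)/800$ skew neighbours in $Q$. If $g\le2n$, the same holds for $V_1$. If $g>2n$, then $G[V_0]$ has maximum degree at most $1000\omega N$.
\end{enumerate}
\end{claim}
\begin{proof}
Take $X,Y$ of size $\lceil(1/2-\eta)N\rceil$ with $e(X,Y)<\eta N^2$. All but $\sqrt\eta N$ vertices of each of these sets have at most $\sqrt\eta N$ neighbours in the other. If $|X\cap Y|>2\sqrt\eta N$, then some vertex has at most $2\sqrt\eta N$ neighbours in $X\cup Y$. So $|X\cup Y|\le N/2+2\sqrt\eta N$ and $e(X,X)=O(\sqrt\eta N^2)$; this is the bipartite case. Otherwise $e(X,V\setminus X)=O(\sqrt\eta N^2)$; this is the split case. In both cases, the degree condition shows that only $O(\sqrt\eta N^2)$ straight pairs of the partition $X,V\setminus X$ are non-edges.

Declare the $O(\eta^{1/4}N)$ vertices in more than $\eta^{1/4}N$ of these non-edges atypical. Assign each of them to a class whose partner class contained at least $N/4$ of its neighbours, and name the classes so that $|V_0|\ge|V_1|$. In the bipartite case, as long as $|V_0|-|V_1|\ge2$ and some vertex of $V_0$ has more than $1000\omega N$ neighbours in $V_0$, move it to $V_1$ and declare it atypical. Only $O(\eta^{1/4}N)$ vertices move in all. So \ref{C1} and the last part of \ref{C4} hold, and every vertex has at least $900\omega N$ straight neighbours.

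Any two vertices have at least $2Kn$ common neighbours. In the bipartite case, vertices of $V_0$ have at least $Kn+g/2$ skew neighbours, and vertices of $V_1$ have at least $Kn-g/2$. Put each vertex in $Q$ independently with probability $1/200$. By Lemma~\ref{lem:chernoff} and Markov's inequality, with positive probability $|Q|\le N/100$, both \ref{C2} and \ref{C3} hold, and at most $\beta N/2$ vertices violate \ref{C4}. Declare these atypical too.
\end{proof}

Let $A_i$ be the set of typical vertices in $V_i\setminus Q$, so that $|A_i|\ge0.48N$.

\medskip\noindent\textbf{Step 2: branch vertices and tips.}
We will label each vertex of $F-B$ with $0$ or $1$, according to the class in which it is to be embedded. Edges of $F-B$ then become straight or skew. Each thread has two \emph{plain} labellings, that is, labellings with no skew edge. They are constant in the split case and alternating in the bipartite case. The \emph{imbalance} of a labelling is its number of zeros minus its number of ones.

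One of the five size classes $3,4,5,6$ and ``at least $7$'' has total size at least $(N-n)/5$. From it, choose a set of \emph{flexible} threads of total size $W\in[N/100,N/50]$. We are in the \emph{long} case if their sizes are at least $7$, and in the \emph{short} case otherwise.

Give all other threads plain labellings, with total imbalance at most $N/1000$ in absolute value in the split case, and equal to $0$ or $1$ in the bipartite case. As all sizes are at least $3$, at most $N/3+N/1000$ of their tips have any given label.

Suppose that the branch vertices have been embedded by a map $\phi$. A \emph{candidate} for a tip adjacent to $u\in B$ is a neighbour of $\phi(u)$ that is reserved for this tip.

\begin{claim}\label{cl:tips}
There are an injection $\phi\colon B\to V$ and distinct candidates outside $\phi(B)$ such that each tip with label $i$ has a candidate in $A_i$, and each tip of a flexible thread has one in $A_0$ and one in $A_1$. At least $N/8$ vertices of each $A_i$ are neither candidates nor in $\phi(B)$.

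In the short case, suppose also that we are given at most $N$ sets $\mathcal R$, each contained in some $A_i\times A_j$ and of size at least $\omega^2N^2/4$. Then we can ensure that, for each $\mathcal R$, at least $\gamma^3N$ flexible threads \emph{fit} $\mathcal R$. This means that, for one direction of the thread, the candidate in $A_i$ of the first tip and the candidate in $A_j$ of the last tip form a pair in $\mathcal R$.
\end{claim}
\begin{proof}
In the short case we first place some branch vertices at random. Apply Lemma~\ref{lem:spot} to $H$ and its at least $N/600$ flexible edges, obtaining $T_1,T_2,\mathcal A$, and put $M=|\mathcal A|$.

Choose $a_0\in A_0$ and $a_1\in A_1$ uniformly and independently, and then choose a uniformly random common neighbour $x$. Let $\mu$ be the law of $x$, and let $\nu^i_x$ be the law of $a_i$ given $x$. Since there are always at least $2Kn$ choices for $x$, we have $\mu\le1/(2Kn)$ and
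\begin{equation}\label{eq:l2}
\sum_x\mu(x)\|\nu_x^i\|_2^2\le\sum_x\max_z\mu(x)\nu^i_x(z)\le\frac N{2Kn|A_i|}\le\frac2{Kn}.
\end{equation}
Independently for each $u\in T_1\cup T_2$, choose $x_u\sim\mu$, and then $2d_H(u)$ independent samples from each of $\nu^0_{x_u}$ and $\nu^1_{x_u}$. Each sample is a neighbour of $x_u$, and is uniformly distributed on its set $A_i$. In advance, designate one sample of each class for each tip adjacent to $u$.

Let $M_v\le n$ be the number of threads of $\mathcal A$ at $v$, and put $f_j=\sum_{v\in T_2}M_v\nu^j_{x_v}$. Then $\E f_j$ is the uniform measure of mass $M$ on $A_j$. By \eqref{eq:l2}, we have $\E\|f_j-\E f_j\|_1\le\sqrt{2NM/K}$. So with probability at least $0.9$, both norms $\|f_j-\E f_j\|_1$ are at most $\gamma M$.

Condition on such values of $(x_v)_{v\in T_2}$, and direct the threads of $\mathcal A$ from $T_1$ to $T_2$. The number of them whose designated samples fit a given $\mathcal R$ has mean at least $\omega^2M/4-\gamma M$. It is a sum of independent variables in $[0,\sqrt{2N}]$, indexed by $T_1$. By Lemma~\ref{lem:chernoff}, with probability at least $0.9$ it is at least $\omega^2M/10$ for every $\mathcal R$.

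Call a sample \emph{spoilt} if it equals another sample or some $x_{u'}$. There are at most $8\gamma N$ samples, so by \eqref{eq:l2} a given sample is spoilt with probability $O(\gamma)$. Call $u$ \emph{bad} if $x_u=x_{u'}$ for some $u'\ne u$, or if more than $d_H(u)$ of its samples are spoilt. This also has probability $O(\gamma)$. Hence, with probability at least $0.9$, only $O(\gamma M)$ threads of $\mathcal A$ have a bad end or a spoilt designated sample.

Fix an outcome with all these properties. For each $u$ that is not bad, put $\phi(u)=x_u$ and choose the required candidates among its unspoilt samples, using the designated ones whenever they are unspoilt. For each $\mathcal R$, at least $\omega^2M/20\ge\gamma^3N$ threads now fit.

In both the short and the long case, we place the remaining branch vertices greedily. Let $A'_i$ be the set of vertices of $A_i$ not yet used as images or candidates. At all times,
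\[|A'_i|\ge0.48N-N/3-N/1000-N/75-n\ge N/8.\]
By \ref{C3}, at least half of the pairs in $A_0'\times A_1'$ have at least $Kn/400$ unused common neighbours in $Q$. By averaging, some unused $x\in Q$ satisfies
\[d(x,A'_0)\,d(x,A'_1)\ge|A'_0||A'_1|\cdot\frac{Kn}{8N}.\]
Hence $d(x,A'_i)\ge Kn/64\ge n$ for both $i$. Map the next branch vertex to $x$, and choose its candidates from these neighbours.
\end{proof}

In the short case, we apply Claim~\ref{cl:tips} with the following sets. For each atypical vertex $v$ with partner class $V_j$, take $\mathcal R_v=(N(v)\cap A_j)^2$, which is large enough by \ref{C2}. In the split case, \ref{C3} gives some $j_*\in\{0,1\}$ such that at least a third of the pairs in $A_{1-j_*}\times A_{j_*}$ have at least $Kn/400$ common neighbours in $Q\cap V_{j_*}$. Take also the set $\mathcal R_*$ of these pairs. From now on, $A'_i$ denotes the part of $A_i$ that is left unused by the claim.

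In the bipartite case, we will need the following supply of skew edges.

\begin{claim}\label{cl:skew}
In the bipartite case, let $X\subseteq A_i$ have size at least $N/1000$, and suppose that $i=0$ or $g\le2n$. Then there is a matching of $g+2n$ skew edges between $X$ and $Q\setminus\phi(B)$.
\end{claim}
\begin{proof}
By \ref{C4}, each vertex of $X$ has at least $(g+Kn/2)/800$ skew neighbours in $Q\setminus\phi(B)$. If $g\le2n$, we can choose the matching greedily. Otherwise, suppose that a maximal matching has fewer than $g+2n$ edges. Then at least $|X|/2$ vertices of $X$ are unmatched, and each has at least $(g+2n)/800$ skew neighbours among the matched vertices of $Q$. One of the latter has skew degree at least $|X|/1600>1000\omega N$, contrary to \ref{C4}.
\end{proof}

\medskip\noindent\textbf{Step 3: exact class sizes and atypical vertices.}

\begin{claim}\label{cl:label}
We can label the flexible threads and extend $\phi$ so that the following hold.
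\begin{enumerate}[label={\upshape\textbf{D\arabic*}}]
\item\label{D1} Exactly $|V_i\setminus\phi(B)|$ vertices have label $i$.
\item\label{D2} $\phi$ embeds an induced subgraph of $F$, respects the labels, and uses every atypical vertex. It maps each tip to the candidate given by its label, and it maps only $O(\beta N)$ other vertices of $F-B$.
\item\label{D3} Both edges at each unmapped vertex are straight, and at most one of its neighbours is mapped to an atypical vertex.
\end{enumerate}
\end{claim}
\begin{proof}
In the split case, \ref{D1} asks for exactly $t$ zeros on the flexible threads, for some $t\in[0.4W,0.6W]$. In the bipartite case, it asks that they have total imbalance $h$, for some $h\in[g-n-1,g+n]$ with $h\equiv W\pmod2$. Tips are always mapped as in \ref{D2}.

\medskip\noindent\emph{The long case.} Call positions $3,\dots,\ell-2$ of a thread \emph{deep}. All skew edges will join deep positions.

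In the split case, we may label a thread with $r$ zeros followed by $\ell-r$ ones, for any $r\in\{0,3,4,\dots,\ell-3,\ell\}$. Set two flexible threads aside; the others have total size at least $0.8W$. Changing them from ones to zeros one thread at a time, in steps of at most $3$, we reach a labelling with between $t-8$ and $t-6$ zeros and at most one skew edge. Giving each of the two other threads $3$ or $4$ zeros makes the total exactly $t$.

We map the at most three skew edges to disjoint skew edges of $G$, found as follows. Take a good pair of unused vertices $(a,b)\in A'_0\times A'_1$ and an unused common neighbour $v\in Q$. One of $av$ and $bv$ is skew.

In the bipartite case, let $1\le d\le(\ell+4)/5$ with $d\equiv\ell\pmod2$. The labelling that consists of $d-1$ copies of $01001$ followed by $010\dots10$ (possibly just $0$) has imbalance $d$. It has $d-1$ skew edges, all deep and with label $0$. Exchanging the labels gives imbalance $-d$. For $\ell\ge7$, the largest such $d$ is at least $\ell/10$.

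Start from plain labellings with total imbalance $0$ or $1$, and move towards $h$ in steps of $2$. This is possible because $|h|\le W/10$, and each step creates at most two skew edges. We end with at most $g+2n$ skew edges, all with the same label $i$, and $i=1$ only if $g\le n+1\le2n$. Map them to the matching given by Claim~\ref{cl:skew} with $X=A'_i$.

In both cases, each label appears on at least $W/10$ deep positions of flexible threads. Indeed, in the split case at least $3/7$ of each constant thread is deep, and in the bipartite case no three consecutive labels are equal. So we can greedily map a deep position with the right label to each atypical vertex that is still unused, keeping it at distance at least $3$ from the other mapped deep positions. Now \ref{D1}--\ref{D3} hold.

\medskip\noindent\emph{The short case.} All flexible threads have the same size $\ell\le6$. To each atypical vertex $v\notin\phi(B)$, assign its own \emph{host} thread that fits $\mathcal R_v$. This is possible as $\beta\ll\gamma$. Give the host the plain labelling whose first tip lies in the partner class of $v$. Then position $2$ can be mapped to $v$, since $v$ is adjacent to the image of the first tip, and also to the image of the last tip if $\ell=3$. We do this at the very end, unless $v$ has been used in the meantime. At least $N/700$ flexible threads are not hosts, and we use them to obtain \ref{D1}.

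In the split case, a thread that fits $\mathcal R_*$ can be labelled $1-j_*,j_*,\dots,j_*$. Its position $2$ is then mapped to an unused common neighbour in $Q\cap V_{j_*}$ of the images of its tips. By doing this for at most $\ell-1$ threads, we make the number of zeros still required divisible by $\ell$. Plain labellings of the remaining threads then give exactly $t$ zeros.

In the bipartite case with $\ell$ odd, the two plain labellings have imbalances $1$ and $-1$. So plain labellings suffice to reach $h$.

In the bipartite case with $\ell$ even, plain labellings have imbalance $0$, and $h$ is even. Let $i=0$ if $h\ge0$. Otherwise let $i=1$, and note that $g\le n$. Apply Claim~\ref{cl:skew} to the candidates in $A_i$ of the first tips of the flexible threads that are not hosts. For $|h|/2$ of the matching edges, label the corresponding thread $i,i,1-i,i$, followed by $1-i,i$ if $\ell=6$, and map its positions $1$ and $2$ to that edge. Label the remaining threads plainly.

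In each of these cases, only the tips and possibly position $2$ of a thread are mapped, and a skew edge can only join positions $1$ and $2$, which are then both mapped. So \ref{D1}--\ref{D3} hold.
\end{proof}

\medskip\noindent\textbf{Step 4: completing the embedding.}
First consider, one at a time, the $O(\beta N)$ unmapped vertices that have a neighbour mapped to an atypical vertex $v$. By \ref{C2}, $v$ has at least $\omega N$ straight neighbours in $Q$. Only $O(\beta N)$ of them are used or, by \ref{C1} and \ref{D3}, non-adjacent to the image of the other neighbour if that is already mapped. So we can map all these vertices greedily, and their images are typical.

Call the vertices that are still unmapped \emph{open}. By \ref{D1} and Claim~\ref{cl:tips}, at least $N/9$ open vertices have each label. Extend $\phi$ to a bijection that respects the labels and sends as few edges as possible to non-edges. Every open vertex and both of its neighbours are mapped to typical vertices, and both edges at it are straight.

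Suppose that some edge is sent to a non-edge. Then it contains an open vertex $f$. By \ref{C1}, all but $O(\beta N)$ open vertices $f'$ with the same label as $f$ have the following properties: $f'$ is neither $f$ nor a neighbour of $f$, the vertex $\phi(f')$ is adjacent to the images of both neighbours of $f$, and $\phi(f)$ is adjacent to the images of both neighbours of $f'$. Exchanging $\phi(f)$ and $\phi(f')$ gives a better bijection, which is a contradiction. Hence $\phi$ embeds $F$.\qed

\subsection{Proof of Proposition~\ref{prop}}
(i) We use the parity obstruction that was applied to disjoint triangles in~\cite{WW2}. Let $G$ be a balanced complete bipartite graph on $N-n+3$ vertices, together with $n-3$ vertices adjacent to everything. If $G$ contained $F$, then deleting some $n-3$ vertices would make $F$ bipartite. Charge each deleted vertex to itself if it is a branch vertex, and to an end of its thread otherwise. Three branch vertices are not charged, and the threads between them form an odd cycle that survives the deletion.

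\medskip
For (ii) and (iii), $G$ consists of an independent set $I$ of size $\lfloor N/2\rfloor-s$, completely joined to the set $A$ of remaining vertices, and a graph on $A$ with minimum degree at least $2s+1$. Thus $\delta(G)\ge N/2+s$. We suppose that $G$ contains $F$, and let $b$ be the number of branch vertices in $I$.

\medskip
(ii) Here $N=n^2$. Put $s=\lceil(n\log n)/100\rceil$, and let $G[A]$ be a random graph with edge probability $p=10s/N$. Then $(1-p)^n\ge n^{-0.11}$. By Lemma~\ref{lem:chernoff} and a union bound over at most $N^n$ sets, we may assume that $\delta(G[A])\ge2s+1$, and that every set of $n$ vertices of $A$ leaves at least $n^{1.8}$ vertices of $A$ undominated.

The interior of a thread has at most one vertex in $I$, and it has none if both ends of the thread lie in $I$. Hence $|I|\le b+\binom n2-\binom b2$, which gives $b=O(\sqrt{n\log n})$. Every vertex of $F$ is a branch vertex or is adjacent to one. So the branch vertices in $A$ dominate all but at most $bn<n^{1.8}$ vertices of $A$, which is a contradiction.

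\medskip
(iii) Choose the length of each thread from $\{2,3\}$ at random. We may assume that every set of $t$ branch vertices spans $t^2/4+o(n^2)$ threads of length $3$. Then $N=(3/4+o(1))n^2$. Put $s=\lceil10^{-8}N\rceil$, and split $A$ into $10^4$ nearly equal parts $A_i$. In each part, choose a set $S_i$ of $2s+1$ vertices and join each of them to all other vertices of $A_i$. The set $S=\bigcup S_i$ has at most $3\cdot10^{-4}N$ vertices and meets every edge of $G[A]$.

A thread of length $3$ with both ends in $I$ has an interior vertex in $S$. So $b^2/4\le|S|+o(n^2)$, and therefore $b\le n/30$. The threads with an end in $I$ or an interior vertex in $S$ have at most $2(bn+|S|)\le0.1N$ interior vertices in total.

Consider the other threads. Those of length $3$ have at most one interior vertex in $A$ each, and so cover at most $(1/3+o(1))N$ vertices of $A$. One of length $2$ whose middle vertex lies in $A_i$ has both ends in $S_i$. If $S_i$ contains $n_i$ branch vertices, then the number of these threads is at most
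\[\sum_i\min\{n_i^2,\,10^{-4}N\}\le\sum_in_i\sqrt N/100\le0.02N.\]
Altogether, $F$ covers fewer than $N/2$ vertices of $A$, which is a contradiction.\qed

\section{Concluding remarks}
We have not optimised the constant $K$ in Theorem~\ref{thm:main}. For a fixed sparse graph $H$ with long threads, the explicit term $\lfloor m/3\rfloor$ from~\cite{WW2} is smaller than $Kn$. Proposition~\ref{prop}(i) shows that $K\ge1/2$, and it would be interesting to know the best value.

For threads of length $3$, Lemma~\ref{lem:nonext} shows that minimum degree $N/2+O(n)$ still suffices unless $G$ is extremal. In general, however, we do not know the order of the error term.

\begin{question}
Does minimum degree $N/2+O(n\log n)$ force a spanning $2$-subdivision of $K_n$, where $N=n^2$? What is the right error term for the $1$-subdivision?
\end{question}

Finally, the bound $N\ge n+dn/2$ in Corollary~\ref{cor} is optimal if every edge must be subdivided. If edges may be left unsubdivided, then our results determine the best constant $C_0$ in Pavez-Sign\'e's theorem only up to a factor of about $2$ when $\varepsilon$ is small. Indeed, the largest clique subdivision in the random graph $G(N,p)$, with $p$ fixed, has $(1+o(1))\sqrt{2N/(1-p)}$ branch vertices~\cite{BC}. This gives $C_0\ge(1-\varepsilon)/4-o(1)$, while our upper bound is $1/2+o(1)$.

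\begin{question}
Let $0<\varepsilon<1$ be fixed. Does every graph on $N\ge((1-\varepsilon)/4+o(1))n^2$ vertices with minimum degree at least $(1+\varepsilon)N/2$ contain a spanning subdivision of $K_n$?
\end{question}

\end{document}
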